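# An elementary proof of global existence for reaction–diffusion systems with mass control and cross-absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lankeit and Winkler proved that reaction–diffusion systems with power-law diffusion and mass control have global generalized solutions, under a growth condition on the cross-absorptive terms only. We give a short, self-contained proof of their full theorem. It uses no parabolic existence theory, no elliptic regularity and no Aubin–Lions lemma. The approximate problem is a Lipschitz ordinary differential equation in $L^\infty$. After a duality estimate, a single identity gives the remaining bounds, the compactness and the limit inequality.

## 1. The theorem

Let $n,N\ge1$, let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary, and write $\Omega_T=\Omega\times(0,T)$. Given $d_i>0$ and $m_i>0$, put $A_i(\sigma)=d_i\sigma^{m_i}$. We consider

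$$
\partial_tu_i=\Delta A_i(u_i)+f_i(u),\qquad \partial_\nu A_i(u_i)|_{\partial\Omega}=0,\qquad u_i(0)=u_{0i}\qquad(1\le i\le N). \tag{1}
$$

In the following hypotheses, $s$ ranges over $[0,\infty)^N$.

* **(H1)** $f\in C^1([0,\infty)^N;\mathbb R^N)$, and $f_i(s)\ge0$ whenever $s_i=0$.
* **(H2)** $a\cdot f(s)\le K(1+a\cdot s)$ for some $a\in(0,\infty)^N$ and $K\ge0$.
* **(H3)** $f_i(s)\ge-\phi_i(s_i)\big(1+\sum_{j\ne i}s_j^{\beta_j}\big)$, where each $\phi_i\ge0$ is nondecreasing and $0<\beta_j<m_j+1$.
* **(H4)** $0\le u_{0i}\in L^r(\Omega)$, where $r\ge1$ if $n=1$, $r>1$ if $n=2$, and $r\ge\frac{2n}{n+2}$ if $n\ge3$.

Call $\rho\in C^\infty([0,\infty))$ *admissible* if it is convex, nonincreasing, and constant for large arguments. Given $i$ and such a $\rho$, set

$$
P(\sigma)=\int_0^\sigma\rho'A_i',\qquad Q(\sigma)=\int_0^\sigma\sqrt{\rho''A_i'} .
$$

The functions $\rho,P,Q$ are bounded and continuous on $[0,\infty)$, and $C^1$ on $(0,\infty)$.

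**Definition.** A measurable function $u:\Omega\times(0,\infty)\to[0,\infty)^N$ is a *generalized solution* of (1) if it has the following two properties.

**(a)** For every $i$ and every admissible $\rho$, we have $\nabla Q(u_i)\in L^2(\Omega_T)$ and $\rho'(u_i)f_i(u)\in L^1(\Omega_T)$ for all $T$, and

$$
\int_0^\infty\!\!\int_\Omega\big(|\nabla Q(u_i)|^2-\rho'(u_i)f_i(u)\big)\psi
\le\int_\Omega\rho(u_{0i})\psi(0)+\int_0^\infty\!\!\int_\Omega\big(\rho(u_i)\psi_t+P(u_i)\Delta\psi\big) \tag{2}
$$

for all nonnegative $\psi\in C_c^\infty(\overline\Omega\times[0,\infty))$ with $\partial_\nu\psi=0$ on $\partial\Omega$.

**(b)** The functions $u_i$ and $a\cdot f(u)$ belong to $L^1(\Omega_T)$ for all $T$, and

$$
\int_\Omega a\cdot u(t)\le\int_\Omega a\cdot u_0+\int_0^t\!\!\int_\Omega a\cdot f(u)\qquad\text{for a.e. }t>0. \tag{3}
$$

This is the notion of [8, Definitions 2.1 and 2.2]. In the notation used there, $Q=\sqrt{d_im_i}\,P_i^{(1)}$ and $P=d_im_iP_i^{(2)}$.

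**Theorem** (Lankeit–Winkler [8, Theorem 1.1]). *Under (H1)–(H4), problem (1) has a generalized solution with $u_i\in L^{m_i+1}(\Omega_T)$ for all $i$ and all $T>0$.*

## 2. Previous work and what is new

For linear diffusion, Pierre [11] constructed weak solutions when the reactions are bounded a priori in $L^1$. Fellner, Morgan and Tang [2] obtained classical solutions for quadratic reactions. Fischer [3] constructed renormalized solutions without growth restrictions, under an entropy condition.

For nonlinear diffusion, Laamri and Pierre [6] extended the duality estimate of Pierre and Schmitt [12] to an $L^{m_i+1}$ bound, and obtained weak solutions for reactions growing below that order. Laamri and Perthame [5] allowed initial data in $L^1\cap H^{-1}$.

The theorem above allows the absorption in the $i$-th equation to grow arbitrarily in $u_i$, and needs no entropy. The only earlier proof I know is the one in [8].

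**The contribution here is a simpler proof of this theorem at full strength.** It rests on three observations.

1. Replacing $\Delta$ by its Yosida approximation turns (1) into an ODE. The resulting error in (2) has a favourable sign, and $P$ and $Q$ do not depend on the approximation.
2. The duality estimate produces a gradient term, which [8] discards. If it is kept, the Sobolev–Poincaré inequality closes the estimate.
3. The identity behind (2) already controls $\rho(u_i)$ in time and $Q(u_i)$ in space. For suitable $\rho$, the first is a continuous function of the second. Compactness therefore needs no further renormalization.

| Task | Proof in [8] | Proof here |
|---|---|---|
| Approximate solutions | Quasilinear parabolic theory of Amann and of Ladyzhenskaya–Solonnikov–Ural'tseva | Picard–Lindelöf |
| $L^{m_i+1}$ bound | Mass bound, auxiliary elliptic problem, $W^{2,r}$ regularity, interpolation with an exponent below $1$ (Lemmas 3.1, 3.2) | Sobolev–Poincaré and Young |
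| Renormalization | Three families of functions, each with its own computation (Lemmas 3.3, 3.4, 3.6) | The single identity (8) |
| Compactness | Estimates in a dual Sobolev space, separate cases $m_i<1$ and $m_i\ge1$, Aubin–Lions–Simon (Lemma 3.4) | Mollification and Rellich, with no cases |

Several ingredients are borrowed, and all are proved below in the form needed. For a scalar equation without reaction, the approximation and its entropy identity are due to Novick-Cohen and Pego [10] and Plotnikov [13], who studied forward–backward diffusion. The multiplier in Step 2 is that of [6, 8], and separating off a spatial mean appears in [5]. Step 4 adapts Kruzhkov's mollification argument [4]. Controlling different functions of the unknown in space and in time is familiar from [1, 9]. The use of Fatou's lemma in Step 5 follows [8, 11]. The textbook facts we use can be found in [7].

## 3. Proof

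We write $h^\pm=\max\{\pm h,0\}$, $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\iint$ for the integral over $\Omega_T$, where $T>0$ is arbitrary. Constants $C$ may depend on the data, $T$ and $\rho$, but not on the approximation parameter $k\in\mathbb N$. In Steps 1–3 we omit the index $k$.

### Step 1. An ordinary differential equation

For $h\in L^2(\Omega)$, the Riesz representation theorem gives a unique $Jh\in H^1(\Omega)$ such that $Lh:=k^2(Jh-h)$ satisfies

$$
\int_\Omega (Lh)\,\xi=-\int_\Omega\nabla Jh\cdot\nabla\xi\qquad\text{for all }\xi\in H^1(\Omega). \tag{4}
$$

The operator $L$ is bounded and symmetric on $L^2(\Omega)$, and $\xi=1$ gives $\int_\Omega Lh=0$. If $h\le c$ for a constant $c$, then $\xi=(Jh-c)^+$ gives $Jh\le c$. Applying this also to $-h$, we obtain

$$
\operatorname{ess\,inf}h\le Jh\le\operatorname{ess\,sup}h. \tag{5}
$$

In particular, $L$ is bounded on $L^\infty(\Omega)$.

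Let $\pi$ be the coordinatewise projection of $\mathbb R^N$ onto the box $B=[1/k,2k]^N$. For $s\in B$ put

$$
g(s)=\min\{1,(2-|s|/k)^+\}\;f\big(s_1-\tfrac1k,\dots,s_N-\tfrac1k\big).
$$

The function $g$ satisfies (H2) and (H3) on $B$, because the bounds there are monotone in $s$. Both $g$ and the $A_i$ are Lipschitz on the box. Hence the right-hand side of

$$
\partial_tu_i=LA_i\big((\pi u)_i\big)+g_i(\pi u),\qquad u(0)=\pi u_0,
$$

is globally Lipschitz on $L^\infty(\Omega)^N$. The Picard–Lindelöf theorem gives a solution $u\in C^1([0,\infty);L^\infty(\Omega)^N)$.

Where $u_i<1/k$, both terms on the right are nonnegative, by (5) and (H1). Where $u_i>2k$, the first is nonpositive by (5), and the second vanishes. So $\|(1/k-u_i)^+\|^2$ and $\|(u_i-2k)^+\|^2$, which start at zero, cannot increase. Thus $u$ takes values in $B$, and

$$
\partial_tu_i=LA_i(u_i)+g_i(u),\qquad u_i(0)\le\min\{u_{0i}+1,\,2k\}. \tag{6}
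$$

### Step 2. The duality estimate

We claim that

$$
\sum_i\iint u_i^{m_i+1}\le C. \tag{7}
$$

Set

$$
w=e^{-Kt}(1+a\cdot u),\qquad v=e^{-Kt}\sum_ia_iA_i(u_i),\qquad z(t)=\int_0^tv,
$$

and put $Z=z(T)$ and $Y=JZ\ge0$. By (6) and (H2), $w_t\le Lv$, so $w\le w(0)+Lz$. Multiply by $v=z_t\ge0$ and integrate. Since $L$ is symmetric,

$$
\iint wv\le\int_\Omega w(0)Z+\frac12\int_\Omega Z\,LZ .
$$

Split $Z=Y+(Z-Y)$ in both integrals. By (4),

$$
\int_\Omega Z\,LZ=-\|\nabla Y\|^2-k^2\|Z-Y\|^2 .
$$

By (6), $\|w(0)\|_{L^r}\le C$ and $\|w(0)\|\le Ck$. Hypothesis (H4) gives $H^1(\Omega)\hookrightarrow L^{r'}(\Omega)$, where $r'$ is the conjugate exponent. Hölder's and Poincaré's inequalities therefore yield

$$
\int_\Omega w(0)Z\le C\Big(\|\nabla Y\|+\int_\Omega Y+k\|Z-Y\|\Big).
$$

Since $\int_\Omega Y=\int_\Omega Z=\iint v$, Young's inequality gives $\iint wv\le C+C\iint v$. Consequently

$$
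\sum_i\iint u_i^{m_i+1}\le C+C\sum_i\iint u_i^{m_i},
$$

and another application of Young's inequality proves (7).

### Step 3. The identity

Define $\tilde u_i$ by $A_i(\tilde u_i)=JA_i(u_i)$. By (5), $\tilde u_i$ takes values in $[1/k,2k]$. So $\tilde u_i(t)\in H^1(\Omega)$, and the chain rule applies below. Fix $i$ and an admissible $\rho$, and put

$$
D=k^2\big(\rho'(u_i)-\rho'(\tilde u_i)\big)\big(A_i(u_i)-A_i(\tilde u_i)\big),\qquad R=-\rho'(u_i)g_i(u).
$$

Since $LA_i(u_i)=k^2(A_i(\tilde u_i)-A_i(u_i))$, equation (6) gives

$$
\partial_t\rho(u_i)+D+R=\rho'(\tilde u_i)\,LA_i(u_i).
$$

Multiply by any $\psi\in C^\infty(\overline\Omega\times[0,\infty))$ with $\partial_\nu\psi=0$, and use (4) with $\xi=\rho'(\tilde u_i)\psi$. We have

$$
\nabla A_i(\tilde u_i)\cdot\nabla\xi=|\nabla Q(\tilde u_i)|^2\psi+\nabla P(\tilde u_i)\cdot\nabla\psi,
$$

so an integration by parts yields

$$
\boxed{\;\frac d{dt}\int_\Omega\rho(u_i)\psi+\int_\Omega\big(|\nabla Q(\tilde u_i)|^2+D+R\big)\psi
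=\int_\Omega\big(\rho(u_i)\psi_t+P(\tilde u_i)\Delta\psi\big).\;} \tag{8}
$$

Both $D$ and $R$ have useful lower bounds:

$$
D\ge k^2\big(Q(u_i)-Q(\tilde u_i)\big)^2,\qquad R\ge-C\Big(1+\sum_ju_j^{\beta_j}\Big). \tag{9}
$$

The first is the Cauchy–Schwarz inequality for $\int_{\tilde u_i}^{u_i}\sqrt{\rho''}\sqrt{A_i'}$. The second follows from (H3), because $-\rho'$ is nonnegative and has compact support. By (7), $R^-$ is therefore bounded in $L^p(\Omega_T)$ with $p=\min_j(m_j+1)/\beta_j>1$.

Taking $\psi=1$ in (8) now gives

$$
\iint\big(|\nabla Q(\tilde u_i)|^2+D+|R|\big)\le2|\Omega|\sup|\rho|+2\iint R^-\le C. \tag{10}
$$

### Step 4. Convergence almost everywhere

We restore the index $k$. Fix $i$ and $M\in\mathbb N$. Choose an admissible $\rho$ with $\rho''>0$ on $[0,M)$ and $\rho'=0$ on $[M,\infty)$. Then $\rho$ and $Q$ are continuous, strictly monotone on $[0,M]$, and constant on $[M,\infty)$. So $\rho$ is a bounded, uniformly continuous function of $Q$. Hence for every $\eta>0$ there is $C_\eta$ with

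$$
|\rho(\sigma)-\rho(\tau)|\le\eta+C_\eta|Q(\sigma)-Q(\tau)|\qquad(\sigma,\tau\ge0). \tag{11}
$$

Let $U=\omega\times(0,T)$, where $\omega$ is a ball with closure in $\Omega$. We show that $b^k=\rho(u_i^k)$ is relatively compact in $L^1(U)$.

For $|y|\le\delta<\operatorname{dist}(\omega,\partial\Omega)$, (9) and (10) give

$$
\begin{aligned}
\int_U\big|Q(u_i^k(x-y,t))-Q(u_i^k(x,t))\big|
&\le\delta\iint|\nabla Q(\tilde u_i^k)|+2\iint|Q(u_i^k)-Q(\tilde u_i^k)|\\
&\le C(\delta+1/k).
\end{aligned}
$$

Let $\theta_\delta$ be a standard mollifier in $x$, supported in $\{|y|\le\delta\}$. By (11),

$$
\|\theta_\delta*b^k-b^k\|_{L^1(U)}\le\eta|U|+CC_\eta(\delta+1/k). \tag{12}
$$

For fixed $\delta$, the functions $\theta_\delta*b^k$ and their spatial gradients are uniformly bounded, since $\rho$ is bounded. Their time derivatives are bounded in $L^1(U)$: take $\psi=\theta_\delta(x-\cdot)$ in (8), and use (10) and the boundedness of $P$. By Rellich's compact embedding $W^{1,1}(U)\hookrightarrow L^1(U)$, the sequence $(\theta_\delta*b^k)_k$ is totally bounded in $L^1(U)$.

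Choosing first $\eta$ and then $\delta$ makes the right-hand side of (12) arbitrarily small for all but finitely many $k$. So $(b^k)$ is totally bounded in $L^1(U)$ as well.

A diagonal argument now gives one subsequence along which, for all $i$ and $M$, $\rho(u_i^k)$ converges a.e. in $\Omega\times(0,\infty)$. By (9) and (10), we may also assume that $Q(u_i^k)-Q(\tilde u_i^k)\to0$ a.e. Strict monotonicity then shows that $\min\{u_i^k,M\}$ and $\min\{\tilde u_i^k,M\}$ converge a.e. to the same limit. Since $M$ is arbitrary, there is a measurable $u_i$ with values in $[0,\infty]$ such that

$$
u_i^k\to u_i\quad\text{and}\quad\tilde u_i^k\to u_i\qquad\text{a.e. in }\Omega\times(0,\infty).
$$

By (7) and Fatou's lemma, $u_i\in L^{m_i+1}(\Omega_T)$ for all $T$. In particular $u$ is finite a.e., so $g^k(u^k)\to f(u)$ a.e.

### Step 5. Passage to the limit

We use Fatou's lemma in the following form.

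**(F)** If $h_k\to h$ a.e. in $\Omega_T$, and $(h_k^-)$ is bounded in $L^p(\Omega_T)$ for some $p>1$, then $h^-$ is integrable and $\iint h\le\liminf\iint h_k$.

Indeed, Vitali's theorem applies to the negative parts and the usual Fatou lemma to the positive parts. We also note that $u^k(0)\to u_0$ a.e., and in $L^1(\Omega)$ by the bound in (6).

*Proof of (a).* Fix $i$ and any admissible $\rho$. We have $R^k\to-\rho'(u_i)f_i(u)$ a.e., and this limit is integrable by (10) and Fatou's lemma. By bounded convergence, $Q(\tilde u_i^k)\to Q(u_i)$ in $L^2(\Omega_T)$. Hence (10) gives $\nabla Q(u_i)\in L^2(\Omega_T)$ and $\nabla Q(\tilde u_i^k)\rightharpoonup\nabla Q(u_i)$ in that space.

Let $\psi$ be as in (2), and choose $T$ so that $\psi=0$ for $t\ge T$. Integrate (8) in time and drop the term $D^k\psi\ge0$:

$$
\iint|\nabla Q(\tilde u_i^k)|^2\psi+\iint R^k\psi
\le\int_\Omega\rho(u_i^k(0))\psi(0)+\iint\big(\rho(u_i^k)\psi_t+P(\tilde u_i^k)\Delta\psi\big).
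$$

The right-hand side converges to that of (2) by bounded convergence. On the left, apply weak lower semicontinuity to the first term and (F) to the second. This proves (2).

*Proof of (b).* Since $\int_\Omega Lh=0$, equation (6) gives

$$
\int_\Omega a\cdot u^k(t)+\int_0^t\!\!\int_\Omega\big(-a\cdot g^k(u^k)\big)=\int_\Omega a\cdot u^k(0).
$$

For a.e. $t$ we have $u^k(t)\to u(t)$ a.e. in $\Omega$, so Fatou's lemma applies to the first term. The negative part of the second integrand is at most $K(1+a\cdot u^k)$, so (F) applies to it by (7). Thus $(a\cdot f(u))^+$ is integrable on $\Omega_t$, and

$$
\int_\Omega a\cdot u(t)+\int_0^t\!\!\int_\Omega\big(-a\cdot f(u)\big)\le\int_\Omega a\cdot u_0\qquad\text{for a.e. }t>0.
$$

This shows that $(a\cdot f(u))^-$ is integrable too, and proves (3). The proof of the theorem is complete. $\qquad\blacksquare$

**Remark.** The proof uses the regularity of $f$ only through local Lipschitz continuity. It uses (H4) only through $u_{0i}\ge0$ and the bound $\int_\Omega u_{0i}Y\le C\|Y\|_{H^1}$ for nonnegative $Y\in H^1(\Omega)$. The theorem therefore holds under these weaker assumptions.
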